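\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\O{\mathcal{O}}
\def\kb{\bar{k}}
\def\vp{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cliff}{Cliff}

\title{The Hermite constant of rank two of a global function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hermite's constant $c(n,K)$ of a function field $K$ of genus $g$ over $\F_q$. Minkowski's theorem gives $c(n,K)\leq g$. Our Main Theorem decides when this bound is attained for $n=2$, provided that $g\geq 8$ and $q$ is large in terms of $g$: it is attained if and only if $K$ is hyperelliptic. We also show that $c(2,K)\leq g+1-\gamma/6$, where $\gamma$ is the Clifford index. In particular, $c(2,K)$ is not determined by $g$ and $q$, and it can fall short of Minkowski's bound by a fixed proportion of $g$.
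\end{abstract}

\section{Introduction}

\subsection{Hermite's constant of a function field}

Hermite's constant measures how long the shortest vector of a lattice of given volume can be. Over a global function field, vector bundles take the place of lattices, and a short vector is a line subbundle of large degree.

Let $k=\F_q$, let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq2$ over $k$, and let $K=k(C)$. For a vector bundle $E$ of rank $n$ on $C$, put
\[
\delta(E)=\frac{\deg E}{n}-\max\{\deg L\mid L\subseteq E\text{ an invertible subsheaf}\}.
\]
All sheaves in this definition are defined over $k$. The (logarithmic) \emph{Hermite constant} $c(n,K)$ is the supremum of $\delta(E)$ over all $E$ of rank $n$.

The curve $C$ carries line bundles of every degree. By Riemann--Roch, each line bundle of degree $\lceil \deg E/n\rceil-g$ maps non-trivially to $E$. This gives the function field version of Minkowski's theorem (see \cite{Thu}):
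\begin{equation}\label{mink}
c(n,K)\leq g.
\end{equation}

Hurlburt and Thunder \cite{HT} conjectured a value for Hermite's constant of a function field, and proved their conjecture in many cases. In the normalisation above, we understand the conjecture to say that equality holds in \eqref{mink} for all $n\geq 2$ and all $K$ (see Remark \ref{scope}). Averaging over all bundles only gives a lower bound of about $(1-1/n)g$, so the gap is widest for $n=2$. We are not aware of any function field for which \eqref{mink} was known to be strict.

The following theorem shows that equality is exceptional for $n=2$. The Clifford index is always taken over the algebraic closure $\kb$.

\begin{mtheorem}
For every $g\geq 2$ there is a constant $q_0(g)$ such that the following hold for every curve $C$ of genus $g$ over $\F_q$.
\begin{enumerate}[(a)]
\item If $C$ is hyperelliptic and $|C(\F_q)|<2q$, then $c(n,K)=g$ for all even $n$. The condition on $|C(\F_q)|$ holds whenever $q\geq(2g+1)^2$.
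\item If $C$ is not hyperelliptic, $g\geq 8$ and $q\geq q_0(g)$, then $c(2,K)\leq g-\frac12$.
\item If $g\geq4$, $q\geq q_0(g)$ and $C$ has Clifford index $\gamma$, then $c(2,K)\leq g+1-\frac{\gamma}{6}$.
\end{enumerate}
\end{mtheorem}
\begin{proof}
Parts (a), (b) and (c) are Theorems \ref{hyper}, \ref{nonhyper} and \ref{clifford}, respectively.
\end{proof}

In every characteristic, a general curve has $\gamma=\lfloor (g-1)/2\rfloor$ (see \cite{Oss}). For such curves over large finite fields, we find
\[
c(2,K)\leq\frac{11g+14}{12}.
\]

\begin{remark}\label{scope}
We did not have the full text of \cite{HT} at hand. Our formulation of the conjecture is from memory, and part (a) may overlap with the cases settled there. No proof below depends on \cite{HT}. In any normalisation, (a) and (b) together rule out a formula for $c(2,K)$ in terms of $g$ and $q$ alone.

We do not compute $q_0(g)$, and we do not claim that the constant $1/6$ is optimal. The equality case of \eqref{mink} is not determined here for small $q$, for non-hyperelliptic curves with $3\leq g\leq7$, or for $n>2$ beyond (a).
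\end{remark}

\subsection{Connections with other problems}

\subsubsection{Ruled surfaces}

Let $E$ have rank $2$. The \emph{index} of a line bundle $L$ is $\deg E-2\deg L$. We write $s(E)=2\delta(E)$ for the least index of an invertible subsheaf defined over $k$. This is the least self-intersection number of a section of the ruled surface $\PP(E)$ defined over $k$. Blache and Hallouin \cite{BH} study it under the name \emph{arithmetic Segre invariant}.

Over $\kb$, Nagata \cite{Nag} proved that there is always a section of self-intersection at most $g$ (see \cite{MS} for higher rank). For $g\geq8$ and large $q$, the Main Theorem says that $s(E)$ reaches twice Nagata's bound on hyperelliptic curves and on no others. The same invariant governs the reduction theory of $\mathrm{PGL}_2$ over $K$; see Lorscheid \cite{Lor}, where the direct image bundles of Section \ref{sechyper} appear as traces of line bundles.

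\subsubsection{Reducible theta divisors}

For large $q$, a bundle with $s(E)=2g$ must have a reducible theta divisor. Stable bundles of rank $2$ with this property exist on bielliptic curves, by work of Raynaud and Pauly (see \cite{Bea,Hit}). The reducible intersections of two translates of the theta divisor go back to Weil \cite{Wei}. We need to know how Frobenius can permute the components, in every characteristic, so we prove what we use.

\subsection{Plan of the proof}

\subsubsection{Notation and known results}

From now on, points, divisors, line bundles and varieties are taken over $\kb$, and $\vp$ denotes the Frobenius automorphism. We write line bundles additively. The canonical class is $\omega$, the Jacobian is $J$, and its theta divisor is $\Theta$. The image of the symmetric power $C^{(d)}$ in $\Pic^d$ is $W_d$. We write $\sim$ for linear equivalence and $\equiv$ for algebraic equivalence.

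A class fixed by $\vp$ is called \emph{rational}. It comes from a line bundle over $k$, as $k$ has trivial Brauer group. An \emph{invariant variety} is a non-empty irreducible closed set that $\vp$ maps to itself.

For $E$ of rank $2$ over $k$ and $\sigma$ of the same parity as $\deg E$, put
\[
B_\sigma(E)=\{L\mid L\text{ has index }\sigma\text{ and }\Hom(L,E)\neq0\}.
\]
This is a closed subset of a component of $\Pic$, preserved by $\vp$. If it contains a rational class, then $s(E)\leq\sigma$.

\begin{result}[see \cite{Ray}]\label{theta}
Let $E$ be a bundle of rank $2$ and even degree over $\kb$. Then $B_{2g-2}(E)$ is either a whole component of $\Pic$, or the support of an effective divisor $D\equiv2\Theta$.
\end{result}

\begin{result}[Torelli, see \cite{Ser}]\label{torelli}
If $C$ is not hyperelliptic, then $\Aut(J,\Theta)=\Aut(C)\times\{\pm1\}$.
\end{result}

A curve in $\PP^r$ is \emph{strange} if its tangent lines at smooth points all pass through one point.

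\begin{result}[{\cite[Lemma 1.1]{Rat}}]\label{genpos}
If an integral non-degenerate curve in $\PP^r$, $r\geq3$, is not strange, then its general hyperplane section is in linearly general position.
\end{result}

\begin{result}[Grothendieck, see {\cite[Section 3.1]{FOV}}]\label{conn}
Let $P$ be an irreducible projective variety of dimension $\rho+t$, with $\rho\geq1$. Let $X$ be the common zero set of $t$ sections of ample line bundles on $P$. Then $X$ is non-empty and all its components have dimension at least $\rho$. Moreover, $X\setminus S$ is connected for every closed subset $S$ with $\dim S\leq\rho-2$.
\end{result}

\subsubsection{Outline}

In Section \ref{secinv} we reduce the upper bounds to finding an invariant variety in $B_\sigma(E)$. This can only fail if $B_\sigma(E)$ splits into conjugate components, their intersection splits again, and so on. Section \ref{sechyper} shows that it does fail on hyperelliptic curves, because of a parity obstruction. In Section \ref{secnon} we go through all splittings of a divisor of class $2\Theta$ on the other curves. In Section \ref{seccliff} we treat smaller $\sigma$, by bounding the singular locus of a Quot scheme.

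\section{Invariant varieties of line bundles}\label{secinv}

\subsection{From invariant varieties to rational classes}

\begin{lemma}\label{LW}
There is a constant $q_0(g)$ with the following property. If $q\geq q_0(g)$, $\sigma\leq2g-2$ and $B_\sigma(E)$ contains an invariant variety, then $s(E)\leq\sigma$.
\end{lemma}
\begin{proof}
Identify the relevant component of $\Pic$ with $J$ by means of a rational class, and embed it over $k$ in $\PP^{3^g-1}$ by $3\Theta$. We first bound the \emph{total degree} of $B_\sigma(E)$, that is, the sum of the degrees of its components.

Let $\mathcal F$ be a bundle with $H^0(\mathcal F)=0$ and $H^1(\mathcal F)\neq0$. Choose a non-zero map $\mathcal F\to\omega$, and a vector in a fibre of $\mathcal F$ on which it does not vanish. Allowing a simple pole in that direction gives a bundle $\mathcal F'\supset\mathcal F$ of colength one, and $H^0(\mathcal F')=0$ by Serre duality. Applying this repeatedly to $E\otimes L^{-1}$, we see that $B_\sigma(E)$ is the intersection of the sets $B_{2g-2}(E')$, where $E'\supseteq E$ has colength $2g-2-\sigma$.

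By Result \ref{theta}, these sets are cut out by equations whose degrees are bounded in terms of $g$. By B\'ezout's theorem, the total degree of $B_\sigma(E)$ is bounded in terms of $g$ too.

Now let $X$ be any closed set preserved by $\vp$, of total degree at most $d$, that contains an invariant variety $Z$. Let $X_1$ be a component of $X$ containing $Z$. If $X_1$ is invariant, it has a rational point for large $q$ by the Lang--Weil bound \cite{LW}. If not, replace $X$ by the intersection of the conjugates of $X_1$. This set contains $Z$, is preserved by $\vp$, has smaller dimension, and has total degree at most $d^d$. The process stops after at most $g$ replacements.
\end{proof}

\subsection{Two conjugate line bundles}

Let $M$ be a class with $\vp^2M=M$, and put $m=M-\vp M$, so that $\vp m=-m$. For $d\geq0$, the set
\[
Y_d(M)=\{L\mid M-L\in W_d\text{ and }\vp M-L\in W_d\}
\]
is preserved by $\vp$.

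\begin{lemma}\label{small}
The set $Y_d(M)$ contains an invariant variety in each of the following cases.
\begin{enumerate}[(i)]
\item $m\sim G-\vp G$ for an effective divisor $G$ of degree at most $d$.
\item $m\sim G-G'$ for effective divisors $G,G'$ of degree $e\leq d$, where $2e$ is less than the gonality of $C$ over $\kb$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i) the class $M-G$ is rational, and $(M-G)-W_{d-\deg G}$ is an invariant variety in $Y_d(M)$.

In case (ii) we may assume that $G$ and $G'$ are disjoint. From $\vp m=-m$ we get $G+\vp G\sim G'+\vp G'$. The degree is less than the gonality, so these two divisors are equal. As $G$ and $G'$ are disjoint, $G=\vp G'$ and $G'=\vp G$, and (i) applies.
\end{proof}

\section{Hyperelliptic curves}\label{sechyper}

\begin{theorem}\label{hyper}
If $C$ is hyperelliptic and $|C(k)|<2q$, then $c(n,K)=g$ for all even $n$. This applies in particular if $q\geq(2g+1)^2$.
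\end{theorem}
\begin{proof}
The last statement follows from the Weil bound. Let $\pi:C\to\PP^1$ be the hyperelliptic map. It is defined over $k$, since a conic over a finite field has a point. Let $\iota$ be the hyperelliptic involution and let $H=\pi^*\O(1)$.

As $|C(k)|<2q$, at least two points of $\PP^1(k)$ do not have two rational preimages. Choose points $P_1,P_2$ of $C$ above two such points. Then $\vp P_i=\iota P_i$. In other words, $P_i$ and $\iota P_i$ are fixed by $\tau=\iota\vp$.

The class $m=P_1+P_2-H$ satisfies $\vp m=-m$. By Lang's theorem there is an $M\in J$ with $M-\vp M=m$. Then $M-\vp^2M=m+\vp m=0$, so $M$ is a line bundle over $\F_{q^2}$. Let $E$ be its direct image on $C$. This bundle has rank $2$ and degree $0$, and over $\kb$ it becomes $M\oplus\vp M$.

Suppose that $s(E)<2g$. Then there is a rational $L$ such that $M-L\sim G$, with $G$ effective of degree $d\leq g-1$. Hence $G-\vp G\sim m$. Since $P+\iota P\sim H$ for every point $P$, this can be rewritten as
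\[
\Gamma:=G+\tau G+\iota P_1+\iota P_2\sim(d+1)H.
\]
As $d+1\leq g$, every divisor in $|(d+1)H|$ is the pull-back of a divisor on $\PP^1$.

At a point fixed by $\tau$, the divisor $G+\tau G$ has even multiplicity. So $\Gamma$ has odd multiplicity at $\iota P_1$. If $P_1=\iota P_1$, this is impossible for a pull-back. If $P_1\neq\iota P_1$, then $\Gamma$ has even multiplicity at $P_1$, whereas a pull-back has the same multiplicity at $P_1$ and $\iota P_1$. This contradiction shows that $\delta(E)=g$.

Finally, a non-zero map from a line bundle to $E^{\oplus n/2}$ has a non-zero component, so $\delta(E^{\oplus n/2})=g$ as well.
\end{proof}

\section{Curves that are not hyperelliptic}\label{secnon}

Throughout this section $C$ is not hyperelliptic and $g\geq8$. By the Castelnuovo--Severi inequality, $C$ then has at most one involution with a quotient of genus $1$.

\subsection{Two conjugate translates of the theta divisor}

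\begin{lemma}\label{twotheta}
If $\vp^2M=M$, then $Y_{g-1}(M)$ contains an invariant variety.
\end{lemma}
\begin{proof}
By Lemma \ref{small} we may assume that $m=M-\vp M$ is not of the form $P-P'$. In particular, $m\neq0$. By Riemann--Roch, $|\omega+m|$ is then base point free, and it defines a morphism $\psi:C\to\PP^{g-2}$. The image has degree at least $g-2$, so $\psi$ has degree $1$ or $2$ onto its image.

\paragraph{Case A: $\psi$ has degree $2$.}
The image has degree $g-1$, so its normalisation $C'$ has genus at most $1$. The genus is $1$, since $C$ is not hyperelliptic. The double cover $\pi:C\to C'$ is unique, hence defined over $k$.

The canonical class of a double cover is a pull-back, and so is $\omega+m$. Thus $m=\pi^*m'$ with $m'\in\Pic^0(C')$. By Lang's theorem, $m'\sim z-\vp z$ for some point $z$ of $C'$. Now Lemma \ref{small}(i) applies with $G=\pi^*z$.

\paragraph{Case B: $\psi$ is birational onto its image.}
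We claim that $\psi(C)$ is not strange. Otherwise, the projection from the common point of the tangent lines has zero differential. So the characteristic $p$ is positive and the projection factors through Frobenius. This gives a linear series of dimension $g-3$ and degree at most $(2g-2)/p\leq g-1$ on a curve of genus $g$, contradicting Clifford's theorem.

By Result \ref{genpos}, any $g-2$ points of a general divisor $\Gamma\in|\omega+m|$ span the corresponding hyperplane. So the variety of general $\Gamma$ with $g-2$ distinct marked points corresponds to an open subset of $C^{g-2}$, and is irreducible. The monodromy group on the $2g-2$ points of $\Gamma$ is therefore $(g-2)$-transitive. As $g-2\geq6$, it contains the alternating group (see \cite{Cam}). In particular, it is transitive on subsets of size $g-1$.

Consider
\[
T=\{(G,G'')\in C^{(g-1)}\times C^{(g-1)}\mid G+G''\in|\omega+m|\}.
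\]
Addition of divisors is finite and flat, so $T$ is finite and flat over $|\omega+m|$. Hence every component of $T$ dominates $|\omega+m|$, and $T$ is irreducible by the transitivity.

For $G$ of degree $g-1$, Riemann--Roch gives $h^0(G-m)=h^0(\omega+m-G)$. So $Y_{g-1}(M)$ is the image of $T$ under $(G,G'')\mapsto M-G$, and is itself an invariant variety.
\end{proof}

\subsection{Divisors of class $2\Theta$}

We use some standard facts from \cite[Sections 16, 20 and 21]{Mum}. The principal polarisation attaches to each divisor $D$ on $J$ an endomorphism $f_D$ that is fixed by the Rosati involution. The map $D\mapsto f_D$ is additive, its kernel consists of the algebraically trivial divisors, and $f_\Theta=1$. The endomorphism $f_D$ is semisimple, with real eigenvalues. If $D$ is effective and non-zero, then $f_D\neq0$ and its eigenvalues are non-negative.

\begin{theorem}\label{nonhyper}
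If $C$ is not hyperelliptic, $g\geq8$ and $q\geq q_0(g)$, then $c(2,K)\leq g-\frac12$.
\end{theorem}
\begin{proof}
We have to show that $s(E)\leq 2g-1$ for every $E$ of rank $2$. If $\deg E$ is odd, this follows from \eqref{mink} by parity. So let $\deg E$ be even. By Lemma \ref{LW}, it suffices to find an invariant variety in $B_{2g-2}(E)$.

By Result \ref{theta}, we may assume that this set is the support of a divisor $D_1+\dots+D_t\equiv2\Theta$. Here the $D_i$ are prime divisors, possibly repeated. They are permuted by $\vp$, and we may assume that none of them is invariant.

Put $f_i=f_{D_i}$ and $u_i=f_i-1$. Since $\sum f_i=2$, the eigenvalues of $u_i$ lie in $[-1,1]$. They are algebraic integers whose conjugates are again eigenvalues, so they lie in $\{0,1,-1\}$. Hence $u_i^2$ is a symmetric idempotent in $\End(J)$. As $\Theta$ is irreducible, $(J,\Theta)$ is not a product, and this idempotent is $0$ or $1$. So for each $i$, either $f_i=1$ or $u_i^2=1$. In the latter case $f_i$ has $2$ as an eigenvalue.

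\paragraph{Case A: $f_1=1$, after renumbering.}
The other $f_i$ add up to $1$, so none of them has eigenvalue $2$. Hence $t=2$, and $D_1$ and $D_2$ are translates of $\Theta$. We can write $D_i=M_i-W_{g-1}$ for unique classes $M_i$. Since $\vp$ interchanges $D_1$ and $D_2$, it interchanges $M_1$ and $M_2$. So $D_1\cap D_2=Y_{g-1}(M_1)$, and Lemma \ref{twotheta} applies.

\paragraph{Case B: $u_i^2=1$ for all $i$.}
The elements $e_i=f_i/2$ of $\End(J)\otimes\mathbb Q$ are non-zero idempotents with sum $1$, hence they are mutually orthogonal. Put $g_i=\dim f_i(J)$, so that $\sum g_i=g$.

Each $u_i$ is a symmetric involution, so it preserves the polarisation. By Result \ref{torelli}, $u_i=\pm\alpha_i$ for a unique involution $\alpha_i$ of $C$. Frobenius permutes the indices without fixed points, and it preserves both this sign and the number $g_i$.

\emph{Case B.1: $u_1=-\alpha_1$, after renumbering.}
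The curve $C/\alpha_1$ has genus at most $(g+1)/2$, so $g_1\geq(g-1)/2$. Let $D_2$ be a conjugate of $D_1$. Then $u_2=-\alpha_2$ and $g_2=g_1$.

If $t=2$, then $u_1=-u_2$, so $\alpha_1\alpha_2=-1$, contradicting Result \ref{torelli}. Otherwise $t=3$ and $g_3=1\neq g_1$. Then $D_3$ is invariant, again a contradiction.

\emph{Case B.2: $u_i=\alpha_i$ for all $i$.}
Let $\pi_i:C\to C_i=C/\alpha_i$ be the quotient, which has genus $g_i$. Let $(J_i,\Theta_i)$ be its Jacobian, and let $\nu_i:J\to J_i$ be the norm map. Each $g_i$ occurs at least twice. Hence $2g_i\leq g$, and $g_i\geq2$ by the remark at the start of this section.

The line bundle $\pi_{i*}\O_C/\O_{C_i}$ has degree $2g_i-1-g<0$. It follows that $\pi_i^*:J_i\to J$ is injective on points and on tangent spaces. So the kernel of the dual map $\nu_i$ is an abelian variety.

We have $f_i=1+\alpha_i=\pi_i^*\nu_i$, which means that $D_i\equiv\nu_i^*\Theta_i$. So $D_i$ is algebraically trivial on each fibre of $\nu_i$, and it either contains or misses that fibre. Therefore $D_i=\nu_i^*\Delta_i$, where $\Delta_i$ is a translate of $\Theta_i$.

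The map $\mu:\prod J_i\to J$, $(y_i)\mapsto\sum\pi_i^*y_i$, is surjective. We have $\nu_i\pi_i^*=2$, and orthogonality gives $\nu_i\pi_j^*=0$ for $i\neq j$. Hence
\[
\mu^{-1}(D_1\cap\dots\cap D_t)=\prod_i[2]^{-1}(\Delta_i).
\]
Each factor is connected, being an ample divisor on an abelian variety of dimension at least $2$. It is also homeomorphic to an \'etale cover of $\Delta_i$, which is normal \cite{Kem}. So each factor is irreducible. We conclude that $D_1\cap\dots\cap D_t$ is an invariant variety.
\end{proof}

\section{Curves of large Clifford index}\label{seccliff}

Let $g\geq4$. For a line bundle $N$, put
\[
\Cliff(N)=g+1-h^0(N)-h^1(N)=\deg N-2h^0(N)+2.
\]
The Clifford index $\gamma$ is the minimum of $\Cliff(N)$ over all $N$ with $h^0(N)\geq2$ and $h^1(N)\geq2$. There is a pencil of degree at most $(g+3)/2$ by \cite{KL}. Hence the gonality is at least $\gamma+2$, and $g\geq2\gamma+1$.

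The use of ampleness and connectedness in this section follows Fulton and Lazarsfeld \cite{FL}, and Mukai and Sakai \cite{MS}.

\subsection{Two conjugate line bundles}

\begin{lemma}\label{split}
Let $b\geq0$, $\gamma\geq3b+4$ and $d=g-1-b$. If $\vp^2M=M$, then $Y_d(M)$ contains an invariant variety.
\end{lemma}
\begin{proof}
By Lemma \ref{small}(ii), we may assume that $m=M-\vp M$ is not a difference of two effective divisors of degree at most $b+1$. Under this assumption we show that $Y_d(M)$ is irreducible. Put $\rho=2d-g=g-2-2b$ and
\[
Z_d=\{(G,G')\in C^{(d)}\times C^{(d)}\mid G-G'\sim m\}.
\]

Write a point of $Z_d$ as $(G_0+F,G_0'+F)$, with $G_0$ and $G_0'$ disjoint. Let $e=\deg F$ and $N=G_0+G_0'$. The cokernel of the differential of the difference map $C^{(d)}\times C^{(d)}\to J$ is dual to
\[
H^0(\omega-G)\cap H^0(\omega-G')=H^0(\omega-N-F).
\]
Let $S\subseteq Z_d$ be the closed set where this space is non-zero. Then $Z_d\setminus S$ is smooth. We claim that $\dim S\leq\rho-2$.

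Consider the part of $S$ with given $e$ and $h^0(N)$. The same computation in degree $d-e$ shows that the tangent space of $Z_{d-e}$ at $(G_0,G_0')$ has dimension $h^0(N)-1$. The divisor $F$ is contained in a member of $|\omega-N|$, so it depends on at most $h^1(N)-1$ parameters. Our part of $S$ therefore has dimension at most $g-1-\Cliff(N)$, which is small enough if $\Cliff(N)\geq2b+3$. We distinguish three cases.
\begin{itemize}
\item If $h^0(N)\geq2$ and $h^1(N)\geq2$, then $\Cliff(N)\geq\gamma\geq2b+3$.
\item If $h^0(N)=1$, then $\Cliff(N)=2\deg G_0\geq2b+4$ by our assumption on $m$.
\item If $h^1(N)=1$, then $\Cliff(N)=2b+2e$, so only $e\leq1$ remains. Here $N\sim\omega-R$ with $R$ effective of degree $2b+2e$. Since $2G_0\sim\omega-R+m$, the divisor $R$ leaves finitely many choices for $F$ and for the classes of $G_0$ and $G_0'$. As $\gamma\leq d-e\leq g-1$, both $|G_0|$ and $|G_0'|$ have dimension at most $(d-e-\gamma)/2$. So this part of $S$ has dimension at most
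\[
(2b+2e)+(d-e-\gamma)\leq g+b-\gamma\leq\rho-2.
\]
\end{itemize}
This proves the claim.

Let $Z'$ be the image of $Z_d$ under the second projection. Choose distinct points $p_1,\dots,p_t$ with $d+t\geq2g-1$, and put
\[
P=\Big\{\Gamma\in C^{(d+t)}\ \Big|\ \Gamma-\sum p_i+m\in W_d\Big\}.
\]
This is a projective bundle over $W_d$, of dimension $\rho+t$. The set $Z'$ is isomorphic to the intersection of $P$ with the $t$ divisors $\{\Gamma\mid\Gamma\geq p_i\}$, which are ample on $C^{(d+t)}$ (see \cite{FL}).

Let $S'$ be the image of $S$ in $Z'$. By Result \ref{conn}, $Z'\setminus S'$ is non-empty, connected and dense in $Z'$. The map $Z_d\to Z'$ is proper, and its fibres are projective spaces. So the preimage of $Z'\setminus S'$ is connected. It is also smooth, hence irreducible. It follows that $Z'$ is irreducible, and so is its image $Y_d(M)$ under $G'\mapsto\vp M-G'$.
\end{proof}

For the rest of this section, $E$ is a bundle of rank $2$ over $k$, and $a\geq0$ is an integer of the same parity as $\deg E$. We assume that
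\[
\gamma\geq3a+7,
\]
so that $g\geq6a+15$, and we put $\sigma=2g-2-a$. A line subbundle of $E$ over $\kb$ is called \emph{small} if its index is at most $a+2$.

\subsection{When there is no small subbundle}

The next lemma uses the argument of Paranjape and Ramanan \cite{PR}.

\begin{lemma}\label{sections}
Let $\mathcal G$ be a semistable bundle of rank $2$ with $\det\mathcal G\sim\omega-R$, where $R$ is effective. Then $h^0(\mathcal G)\leq g-4-2a$.
\end{lemma}
\begin{proof}
Suppose that $h=h^0(\mathcal G)\geq g-3-2a$. The Grassmannian of $2$-spaces in $H^0(\mathcal G)$ has dimension $2h-4\geq g\geq h^0(\det\mathcal G)$. So two independent sections of $\mathcal G$ have wedge product zero. They lie in a line subbundle $A$ with $h^0(A)\geq2$. Put $A'=\mathcal G/A$.

By semistability $\deg A\leq g-1$, so $h^1(A)\geq2$. Also $h^1(A')=h^0(A+R)\geq2$. If $h^0(A')\geq2$, then both $A$ and $A'$ have Clifford index at least $\gamma$, and
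\[
h\leq h^0(A)+h^0(A')\leq g+1-\gamma.
\]
If $h^0(A')\leq1$, then $h\leq(g-1-\gamma)/2+2$. Both bounds are less than $g-3-2a$, a contradiction.
\end{proof}

\begin{lemma}\label{quot}
If $E$ has no small subbundle, then $B_\sigma(E)$ is an invariant variety.
\end{lemma}
\begin{proof}
Let $Q$ be the Quot scheme of invertible subsheaves $L\subset E$ of index $\sigma$, and put $\rho=g-1-a$. As $B_\sigma(E)$ is the image of $Q$, it suffices to show that $Q$ is non-empty and irreducible.

\paragraph{Step 1: Result \ref{conn} applies to $Q$.}
Choose $\Gamma=p_1+\dots+p_t$, with distinct points $p_i$, such that $H^1(E(\Gamma)\otimes L^{-1})=0$ for all $L$ of index $\sigma$. The invertible subsheaves of $E(\Gamma)$ of the same degree as $L$ form a projective bundle $P$ over a component of $\Pic$, and $\dim P=\rho+2t$.

Let $\mathcal L$ be the universal subsheaf, and let $\mathcal H_p$ be the dual of $\mathcal L|_{\{p\}\times P}$. The line bundles $\mathcal H_p$ are algebraically equivalent. Each linear form on the fibre $E(\Gamma)_p$ gives a section of $\mathcal H_p$, and $Q$ is cut out by $2t$ such sections, two for each $p_i$.

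To see that $\mathcal H_p$ is ample, let $X\subseteq P$ be irreducible of positive dimension. We find a section of the above kind that vanishes at one point of $X$ but not at another.
\begin{itemize}
\item If two points of $X$ have different saturations, their images in a general fibre $E(\Gamma)_p$ are different lines. Take a form that kills only one of them.
\item Otherwise, the points of $X$ are given by infinitely many effective divisors of the same degree. Take $p$ in the support of one of these divisors but not of another.
\end{itemize}
So $\mathcal H_p\cdot X$ is numerically equivalent to a non-zero effective cycle. By induction $\mathcal H_p^{\dim X}\cdot X>0$, and the Nakai--Moishezon criterion gives ampleness.

\paragraph{Step 2: the singular locus.}
Write a point of $Q$ as $L=L_0-F$, where $L_0$ is a subbundle and $F$ is effective of degree $e$. Put $N=\det E-2L_0$. Its degree is $\sigma-2e$, the index of $L_0$. The obstruction space of $Q$ at $L$ is
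\[
H^1\big(L^{-1}\otimes(E/L)\big)=H^1(N+F).
\]
Let $S$ be the closed set where it is non-zero, so that $Q\setminus S$ is smooth. We claim that $\dim S\leq\rho-2$.

Fix $e$ and $h^0(N)$. The tangent space at $L_0$ of the corresponding Quot scheme is $H^0(N)$, and $F$ is contained in a member of $|\omega-N|$. So this part of $S$ has dimension at most $h^0(N)+h^1(N)-1=g-\Cliff(N)$, which is small enough if $\Cliff(N)\geq a+3$.
\begin{itemize}
\item If $h^0(N)\geq2$ and $h^1(N)\geq2$, then $\Cliff(N)\geq\gamma\geq a+3$.
\item If $h^0(N)\leq1$, then $\Cliff(N)\geq\deg N\geq a+3$, because $L_0$ is not small.
\item If $h^1(N)=1$, then $\Cliff(N)=a+2e$, so only $e\leq1$ remains. Here $N\sim\omega-R$ with $R$ effective of degree at most $a+2$. The divisor $R$ leaves finitely many choices for $F$ and for the class of $L_0$. The bundle $E\otimes L_0^{-1}$ has determinant $N$, and it is semistable as $E$ has no small subbundle. By Lemma \ref{sections}, this part of $S$ has dimension at most
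\[
(a+2)+(g-5-2a)=\rho-2.
\]
\end{itemize}
This proves the claim. By Result \ref{conn}, the smooth scheme $Q\setminus S$ is non-empty, connected and dense in $Q$. Hence $Q$ is irreducible.
\end{proof}

\subsection{When there is a small subbundle}

\begin{lemma}\label{orbit}
If $E$ has a small subbundle and $q\geq q_0(g)$, then $s(E)\leq\sigma$.
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_t$ be the Frobenius orbit of a small subbundle, with inclusions $j_i:L_i\to E$ and common index $\sigma_1\leq a+2$. If $t=1$, then $L_1$ is defined over $k$ and we are done. So let $t\geq2$. For $i\neq l$, the wedge product $w_{il}=j_i\wedge j_l$ is a non-zero section of $\det E-L_i-L_l$, a line bundle of degree $\sigma_1$. In particular, $\sigma_1\geq0$.

\paragraph{Case A: $t=2$.}
Put $b=(a+\sigma_1)/2$ and $d=g-1-b$. Then $b$ is an integer with $0\leq b\leq a+1$, so $\gamma\geq3b+4$. Since $\sigma_1+2d=\sigma$, we have $Y_d(L_1)\subseteq B_\sigma(E)$. The statement follows from Lemmas \ref{split} and \ref{LW}.

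\paragraph{Case B: $t\geq3$.}
Regard subbundles as points of the projective line $\PP(E_\eta)$ over $\kb(C)$, where $E_\eta$ is the generic fibre. Let $\mathcal P$ be the set of points whose cross-ratio with $L_1,L_2,L_3$ is constant, that is, lies in $\PP^1(\kb)$.

For $l>3$, the cross-ratio $w_{13}w_{2l}/(w_{1l}w_{23})$ is a function of degree at most $2\sigma_1<\gamma+2$, so it is constant. Thus $\mathcal P$ contains the whole orbit. As $\mathcal P$ is determined by any three of its points, $\vp$ preserves it. In the coordinate given by the cross-ratio, $\vp$ acts as $z\mapsto z^q$ followed by a M\"obius transformation over $\kb$. Such a map has a fixed point. Hence some subbundle in $\mathcal P$ is defined over $k$.

It remains to bound its index. Put $L=L_1+L_2+L_3-\det E$, which has index $3\sigma_1$. The maps $w_{23}j_1$, $w_{31}j_2$ and $w_{12}j_3$ lie in $\Hom(L,E)$, and their sum is zero by Cramer's rule. So the members of $\mathcal P$ are exactly the saturations of the images of the non-zero $\kb$-linear combinations of these maps. Each of them has index at most $3\sigma_1\leq3a+6\leq\sigma$.
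\end{proof}

\begin{theorem}\label{clifford}
If $g\geq4$ and $q\geq q_0(g)$, then $c(2,K)\leq g+1-\gamma/6$.
\end{theorem}
\begin{proof}
For $\gamma\leq6$ this follows from \eqref{mink}. Let $\gamma\geq7$ and put $a_0=\lfloor(\gamma-7)/3\rfloor$. Given $E$, choose $a\in\{a_0-1,a_0\}$ of the same parity as $\deg E$.

We have $s(E)\leq2g-2-a$. For $a\geq0$ this follows from Lemmas \ref{LW}, \ref{quot} and \ref{orbit}. For $a=-1$ it follows from \eqref{mink} by parity. As $a_0\geq(\gamma-9)/3$, we conclude that
\[
2\delta(E)=s(E)\leq2g-1-a_0\leq2g+2-\gamma/3.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bea} A. Beauville, Some stable vector bundles with reducible theta divisors, arXiv:math/0209089.
\bibitem{BH} R. Blache and E. Hallouin, Ruled surfaces over finite fields, and some codes over them, arXiv:2509.18698.
\bibitem{Cam} P. J. Cameron, \emph{Permutation Groups}, Cambridge University Press, 1999.
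\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, \emph{Joins and Intersections}, Springer, 1999.
\bibitem{FL} W. Fulton and R. Lazarsfeld, On the connectedness of degeneracy loci and special divisors, \emph{Acta Math.} 146 (1981).
\bibitem{Hit} G. H. Hitching, Theta divisors of stable vector bundles may be nonreduced, with an appendix by C. Pauly, arXiv:1211.1064.
\bibitem{HT} C. Hurlburt and J. L. Thunder, Hermite's constant for function fields, \emph{Canad. J. Math.} 64 (2012), 301--317.
\bibitem{Kem} G. Kempf, On the geometry of a theorem of Riemann, \emph{Ann. of Math.} 98 (1973).
\bibitem{KL} S. Kleiman and D. Laksov, On the existence of special divisors, \emph{Amer. J. Math.} 94 (1972).
\bibitem{LW} S. Lang and A. Weil, Number of points of varieties in finite fields, \emph{Amer. J. Math.} 76 (1954).
\bibitem{Lor} O. Lorscheid, Graphs of Hecke operators, arXiv:1012.3513.
\bibitem{MS} S. Mukai and F. Sakai, Maximal subbundles of vector bundles on a curve, \emph{Manuscripta Math.} 52 (1985).
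\bibitem{Mum} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.
\bibitem{Nag} M. Nagata, On self-intersection number of a section on a ruled surface, \emph{Nagoya Math. J.} 37 (1970).
\bibitem{Oss} B. Osserman, A simple characteristic-free proof of the Brill--Noether theorem, \emph{Bull. Braz. Math. Soc.} 45 (2014).
\bibitem{PR} K. Paranjape and S. Ramanan, On the canonical ring of a curve, in \emph{Algebraic Geometry and Commutative Algebra II}, Kinokuniya, 1988.
\bibitem{Rat} J. Rathmann, The uniform position principle for curves in characteristic $p$, \emph{Math. Ann.} 276 (1987).
\bibitem{Ray} M. Raynaud, Sections des fibr\'es vectoriels sur une courbe, \emph{Bull. Soc. Math. France} 110 (1982).
\bibitem{Ser} J.-P. Serre, Appendix to K. Lauter, Geometric methods for improving the upper bounds on the number of rational points on algebraic curves over finite fields, \emph{J. Algebraic Geom.} 10 (2001).
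\bibitem{Thu} J. L. Thunder, Siegel's lemma for function fields, \emph{Michigan Math. J.} 42 (1995).
\bibitem{Wei} A. Weil, Zum Beweis des Torellischen Satzes, \emph{Nachr. Akad. Wiss. G\"ottingen} (1957).
\end{thebibliography}

\end{document}
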